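# Ising layers with ridges of adatoms: existence and continuity of the local exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local magnetization is studied for a square-lattice Ising ferromagnet carrying a straight ridge of adatoms. The cross-section and the ferromagnetic couplings of the ridge are arbitrary, so the model is in general neither planar nor integrable. It is proved that the local exponent exists, depends continuously on the couplings and takes every value between 0 and 1/8. It equals the exponent of a chain defect whose strength follows from an ordinary differential equation. No coupling is assumed to be small.

## 1. Introduction

A line of modified bonds in the planar Ising model changes the exponent with which the nearby magnetization vanishes. For chain and ladder defects this is known exactly [1–3], and the corresponding conformal defects have been classified [4]. Atoms deposited on top of a layer are harder to treat, because they destroy the planarity on which the exact solutions rest.

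This article considers a single layer carrying

- one additional line of spins,
- a terrace of several adjacent lines, or
- more generally, a ridge of any finite cross-section.

Chung, Kaulke, Peschel, Pleimling and Selke [5] studied one and two lines numerically and found a coupling-dependent exponent $\beta_l$; see also the review [6]. Recent numerical work on a non-integrable quantum chain points the same way [7]. The usual explanation is that the defect is marginal, but a scaling argument does not control strong couplings. Rigorous renormalization results for non-planar Ising models require weak perturbations [8,9], and the non-perturbative result of [10] concerns Pfaffian relations among boundary spins. To our knowledge, the existence of $\beta_l$ has not been established for the models of [5].

We combine the random-cluster representation with free fermions. The random-cluster part builds on the mixing rate of Duminil-Copin and Manolescu [11] and on Kesten's stability argument [12]. It sharpens comparisons up to constants into a ratio limit, using a cone contraction in the manner of Birkhoff and an iteration familiar from boundary Harnack inequalities. The fermionic part uses Smirnov's primitive of the squared observable [13].

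Section 2 states the result and Section 3 gives crossing estimates. Section 4 shows that all defect couplings act alike at large distances, and Section 5 that their action is marginal. The exponent is obtained in Section 6.

## 2. One layer with a ridge: model and result

The substrate is $\mathbb Z^2$ with coupling $J_s$ and critical coupling $K_c=J_s/k_BT_c=\frac12\ln(1+\sqrt2)$. Adatoms occupy sites of the cubic lattice above it, and the system is invariant under translations in the $x_1$ direction. Each cross-section is connected and contains finitely many adatoms.

Every nearest-neighbour bond with an adatom at one end has a coupling $J_\alpha>0$, where $\alpha$ labels bonds up to translation along the ridge. Finitely many types of substrate bonds may also be strengthened by amounts $J_\alpha\ge0$. We put $K_\alpha=J_\alpha/k_BT_c$. All these defect bonds lie over a strip $|x_2|<w$.

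Let $m(t)$ be the spontaneous magnetization at the origin, with $t=1-T/T_c$. By Griffiths' inequality, any other fixed site gives the same exponent. Let $\pi(L)$ be the magnetization at the origin at $T_c$ in a box of radius $L$ with plus boundary spins.

The reference system is the chain defect, in which the coupling along the row $x_2=0$ is $K_c+\lambda$ at criticality. We take its exponent from Bariev's solution [1,3]:

$$\beta_B(\lambda)=\frac{2}{\pi^2}\arctan^2 e^{-2\lambda}. \tag{1}$$

Now add such a chain, with $\lambda\ge0$, to the ridge. Let $\epsilon_\alpha$ be the product of the two spins on a bond of type $\alpha$ near the origin, and $\epsilon_0$ the same for a chain bond. Let $\Delta_\alpha(R)$ be the difference of $\langle\epsilon_\alpha\rangle$ at $T_c$ between plus and free boundary conditions on a box of radius $R$.

**Theorem.** *For every ridge with at least one adatom the following hold.*

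*(i) The limits $c_\alpha(K,\lambda)=\lim_{R\to\infty}\Delta_\alpha(R)/\Delta_0(R)$ exist, and are positive and continuous.*

*(ii) Every solution of*

$$\frac{d\lambda}{ds}=-\sum_\alpha K_\alpha\,c_\alpha(sK,\lambda),\qquad \lambda(1)=0, \tag{2}$$

*extends to $0<s\le1$ and has the same limit $\lambda^*\in(0,\infty)$ as $s\to0$. For the ridge with couplings $K$,*

$$m(t)=t^{\beta_l+o(1)},\qquad \pi(L)=L^{-\beta_l+o(1)},\qquad \beta_l=\beta_B(\lambda^*).$$

*(iii) The exponent $\beta_l$ is continuous and non-increasing in the couplings. Its range is the whole interval $(0,1/8)$.*

## 3. Crossing estimates: random clusters

We use the random-cluster measure $\phi$ with cluster weight 2 and $p=1-e^{-2K}$ [14], at $T_c$ unless stated otherwise. It satisfies the FKG inequality and increases with the couplings and with the wiring of the boundary. Conditioning on some bonds leaves a random-cluster measure on the others. If $\omega_e$ indicates that $e$ is open, $\epsilon_e$ is represented by $2\omega_e/p_e-1$.

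Wiring two vertices $a,b$ together multiplies the weights by $1+1_W$, where $W=\{a\leftrightarrow b\}$. Hence, for any $F$,

$$\mathrm{Cov}(F,1_W)=(1+\phi(W))\,[\phi^{a=b}(F)-\phi(F)]. \tag{3}$$

Distances are measured in the maximum norm after projection onto the substrate. The ring $\Gamma_\rho$ consists of the sites with $|x|=\rho$, and $\Lambda_\rho$ of the bonds with an end in $|x|<\rho$. Constants $c,C>0$ are uniform on compact sets of couplings.

A *tile* is a square of side $2n$, and its *collar* extends from it to the concentric square of side $4n$. The tile is *blocked* if no open path crosses the collar. It is *sealed* if the collar contains a circuit around the tile such that all sites over the circuit are joined by open bonds over it. Every path across the collar meets such a seal, and the seals of adjacent tiles meet each other.

**Lemma 1.** *For $n\ge n_0$, whatever the configuration outside the collar, a tile is blocked with probability at least $c$ and sealed with probability at least $c$. The first bound persists if bonds are deleted.*

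The first bound alone implies a mixing property. Let $f\ge0$ be increasing and depend on a region $X$. Suppose the $\delta R$-neighbourhood of $X$ adds a lattice buffer covered by $O(\delta^{-2})$ tiles of side proportional to $\delta R$. Then

$$\phi(f)\le e^{C/\delta^2}\,\phi(f\mid\text{all bonds beyond the buffer closed}). \tag{4}$$

Indeed, given the bonds in $X$, blocked tiles cut $X$ off from the exterior with probability at least $e^{-C/\delta^2}$. On that event, revealing the exterior and its clusters leaves free boundary conditions on a smaller region.

*Proof of Lemma 1.* On the perfect critical lattice, rectangles of fixed shape are crossed with probability at least $c$, even with free boundaries [15]. We first extend this to a ladder defect with $\tau=\tanh K'\le\tau_c=\tanh K_c$.

Take a rectangle symmetric about the ladder, with free sides, and contract its top and bottom to spins $u$ and $\bar u$. In each half, correlations of boundary spins are Pfaffians of two-point functions [16]. Let $\mathsf M$ be the antisymmetric matrix of two-point functions along the ladder, and let $f_x=\langle\sigma_u\sigma_x\rangle$. Expanding in the rungs gives the partition function $\sum_S\tau^{|S|}\det\mathsf M_S=\det(1+\tau\mathsf M)$. The same expansion with $\sigma_u\sigma_{\bar u}$ inserted gives

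$$\langle\sigma_u\sigma_{\bar u}\rangle=\tau f^T(1+\tau\mathsf M)^{-1}f=\tau f^T(1+\tau^2\mathsf M^T\mathsf M)^{-1}f .$$

The crossing probability is therefore at least $\tau/\tau_c$ times that of the perfect lattice.

The ladder model is dominated by the perfect lattice, so (4) holds for it. Thus the middle third of the rectangle is crossed with probability at least $c$ under free boundary conditions at a proportional distance. Together with crossings in the two half-planes, this gives open circuits in any collar.

For the ridge, call a rung open if all bonds of the corresponding cross-section of the strip are open. This has conditional probability at least $c$ given all other bonds. By Holley's criterion, the rungs and the two half-planes dominate a ladder model with small $\tau$. A circuit in that model is a seal.

Finally, contract each cross-section of the strip to a point. This increases connectivity and produces a chain defect. Its planar dual is a ladder model with $0<\tau\le\tau_c$, whose circuits block the tile. ∎

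Using concentric collars, an open path from a given bond reaches distance $r$ with probability at most $Cr^{-c}$. Boundary conditions at distance $r$ change the mean of that bond by at most the same amount.

## 4. Local couplings: a Harnack inequality

Let $F$ depend on the bonds of $\Lambda_R$. For $\rho\ge R$ and a wiring $\xi$ of $\Gamma_\rho$, let $F_\rho(\xi)$ be its mean in $\Lambda_\rho$. We write $\xi=0$ for free and $\xi=1$ for fully wired.

Call $F$ *$R$-monotone* if $F_R(\xi)$ increases with $\xi$. Such an $F$ need not be increasing, but its conditional mean given the bonds outside $\Lambda_R$ is. Put

$$\ell_\rho(F)=F_\rho(1)-F_\rho(0),$$

which decreases with $\rho$.

A *host* is any finite graph that contains $\Lambda_{10R}$ and has no further bonds at sites with $|x|<10R$. For an increasing function $G$ of the bonds outside $\Lambda_{10R}$, define $\ell'_\rho(G)$ in the same way, using the part of the host outside $\Gamma_\rho$.

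**Proposition 2.** *For $R\ge R_0$, every host, and all such $F$ and $G$,*

$$c\,\ell_{2R}(F)\,\ell'_{8R}(G)\le \mathrm{Cov}(F,G)\le C\,\ell_{2R}(F)\,\ell'_{8R}(G). \tag{5}$$

*Moreover, $\ell_{2R}(F)\le C\ell_{4R}(F)$. The conditional means of $F$ and $G$ given the spins on $\Gamma_{5R}$ have oscillation at most $C\ell_{2R}(F)$ and $C\ell'_{8R}(G)$, respectively.*

The proof also applies around a point far from the ridge. It has four steps.

### 4.1 Upper bound

Given the spins on $\Gamma_{5R}$, the inside and the outside are independent. The inside has law $\phi(\cdot\mid\mathcal D)$, where $\phi$ wires the plus sites together and the minus sites together, and $\mathcal D$ says that these two blocks are not connected.

Let $\mathcal D_0$ say that they are not connected outside $\Lambda_{2R}$. Conditioning on the bonds outside $\Lambda_{2R}$ and using (3) gives

$$|\phi(F\mid\mathcal D)-F_{2R}(0)|\le \ell_{2R}(F)\,[\,1+2\phi(\mathcal D_0)/\phi(\mathcal D)\,].$$

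If $\mathcal D_0$ holds and no open path joins $\Gamma_{2R}$ to $\Gamma_{5R}$, then $\mathcal D$ holds. Thus $\phi(\mathcal D)\ge c\,\phi(\mathcal D_0)$ by FKG and Lemma 1. The same argument applies to $G$. This proves the oscillation bounds and the upper bound in (5).

### 4.2 Reduction to two terminals

In the annulus $M=\{4R\le|x|\le6R\}$, reveal one at a time the bonds touching the clusters of $\Gamma_{5R}$. Each revealed bond moves the conditional means of $F$ and $G$ in the same direction. Hence $\mathrm{Cov}(F,G)$ is at least the mean of the final conditional covariance, which is non-negative.

Call the outcome *good* if two conditions hold.

1. Exactly two revealed clusters, $a$ and $b$, reach further than $R/4$ from $\Gamma_{5R}$. Both cross $M$ and lie in $|x_1|\le R/2$, with $a$ in the upper half-plane and $b$ in the lower.
2. Let $H_a$ be the event that unrevealed open bonds in $Q_a=\{|x_1|\le R/2,\ 3R\le x_2\le 9R/2\}$ join $a$ to the row $x_2=3R$. This event has conditional probability at least $c$. So do its three analogues for $b$ and for the outer side of $M$.

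A good outcome has probability at least $c$. To see this, seal two chains of tiles of side about $R/100$ along $x_1=0$, $3R\le|x_2|\le7R$. The seals contained in $M$ lie in two clusters $a,b$ of $M$. Blocked tiles confine these clusters near the chains with conditional probability at least $c$.

Now condition on the bonds touching $a\cup b$ and on all bonds further than $R/2$ from $\Gamma_{5R}$. Blocked tiles in the remaining graph give condition 1 with probability at least $c$. The chains then realize all four events of condition 2. Since their intersection with condition 1 has probability at least $c$, Markov's inequality gives the claim.

For a good outcome, the unrevealed bonds form an inner and an outer graph. These share only the contracted vertices $a$ and $b$. Let $\mu,\mu'$ be their separate random-cluster measures, and $W,W'$ the events that $a$ and $b$ are connected in them. The conditional law is proportional to $(1+1_W1_{W'})\,\mu\otimes\mu'$. Its covariance is exactly

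$$\frac{BB'}{(1+\mu(W)\mu'(W'))^2},\qquad B=\mathrm{Cov}_\mu(F,1_W),\quad B'=\mathrm{Cov}_{\mu'}(G,1_{W'}).$$

It remains to prove

$$B\ge c\,\ell_{2R}(F). \tag{6}$$

Replacing each radius $\rho$ by $10R-\rho$ then gives $B'\ge c\,\ell'_{8R}(G)$, and hence (5). Since $B\le2\ell_{4R}(F)$ by (3), the doubling bound also follows.

### 4.3 An inequality for three radii

Write $\ell_\rho=\ell_\rho(F)$. For a set $S$ of bonds disjoint from $\Lambda_R$, put $g_S=\mu(W\mid\omega_S)$. By (3), the covariance of $F$ and $1_W$ given $\omega_S$ is non-negative. Therefore

$$\mathrm{Cov}_\mu(F,g_S)\le B. \tag{7}$$

Take $3R/2\le\rho<\rho''=\rho+\delta R\le2R$, with $\delta R$ larger than a constant. We claim that

$$\ell_{\rho''}^2\le e^{C\delta^{-4}}\,B\,\ell_\rho. \tag{8}$$

Let $\rho'$ be the midpoint, and subtract a constant so that $F_{\rho'}(0)=0$. Use tiles with $n\approx\delta R/1000$, and put $\gamma=e^{-C\delta^{-4}}$ with $C$ large.

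*A lower bound on $\mu(F)$.* Let $f\ge0$ be the conditional mean of $F$ given the bonds outside $\Lambda_{\rho'}$. Let $\tilde f\ge f$ be the same quantity computed with the ring halfway between $\rho'$ and $\rho''$ fully wired. If a closed chain of sealed tiles separates that ring from $\Gamma_{\rho'}$, then $\tilde f=f$. FKG and (4) now give

$$\mu(F)=\mu(f)\ge\gamma F_{\rho''}(1)\ge\gamma\,\ell_{\rho''}. \tag{9}$$

*Detecting crossings.* Consider the $k\le C\delta^{-2}$ pairs of tiles $X,Y$ that meet $\Gamma_\rho$ and $\Gamma_{\rho'}$, respectively. For each pair, choose a chain of tiles in $5R/4\le|x|\le7R/2$ that contains $X$ and covers the side $x_2=3R$ of $Q_a$. Let $U$ be the union of this chain, its collars and the $R/4$-neighbourhood of $Q_a$. Define $V$ likewise from $Y$ and $b$. The chains can be routed so that $U$, $V$ and $\Lambda_R$ are at mutual distance at least $20n$.

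Let $S$ consist of all other bonds of the inner graph, and put $g_{XY}=g_S$.

By (4), the events $H_a$ and $H_b$ have probability at least $c$ given any $\omega_S$. If they occur and both chains are sealed, then a connection from $X$ to $Y$ implies $W$. So FKG gives

$$g_{XY}\ge\gamma\,\mu(X\leftrightarrow Y\mid\omega_S). \tag{10}$$

On the other hand, $g_{XY}=0$ if blocked tiles separate $U$ from $V\cup\Lambda_R$. By FKG again, all the $g_{XY}$ vanish together with probability at least $\gamma$.

*Combining the estimates.* For $\theta>0$ put

$$g=\sum g_{XY},\qquad h=(1-g/\theta)_+ .$$

Then $h$ is decreasing, $\mu(h)\ge\gamma$, and $h+g/\theta$ is increasing. By (7),

$$-\mathrm{Cov}_\mu(F,h)\le kB/\theta .$$

Let $\mathcal C$ be the event that an open path crosses from $\Gamma_{\rho'}$ to $\Gamma_\rho$. By (10),

$$\mu(h1_{\mathcal C})\le\sum\mu(g_{XY}<\theta,\ X\leftrightarrow Y)\le k\theta/\gamma .$$

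Reveal the bonds outside $\Lambda_{\rho'}$, and then the clusters of $\Gamma_{\rho'}$ down to $\Gamma_\rho$. The conditional mean of $F$ is at most $0$ off $\mathcal C$ and at most $\ell_\rho$ on $\mathcal C$. Conditional FKG therefore gives $\mu(hF)\le k\theta\ell_\rho/\gamma$. With (9),

$$kB/\theta\ge\gamma^2\ell_{\rho''}-k\theta\ell_\rho/\gamma .$$

Optimizing over $\theta$ proves (8).

### 4.4 Iteration

We first need the crude bound

$$\ell_\rho\le e^{CR^2}B\qquad(3R/2\le\rho\le2R). \tag{11}$$

Let $T$ be the set of bonds at $\Gamma_\rho$ that are not in $\Lambda_\rho$. The events "$T$ open" and "$T$ closed" produce the wirings $1$ and $0$, and each has probability at least $e^{-CR}$. The functions $\sum_T\omega_e-1_{T\text{ open}}$ and $\sum_T\omega_e+1_{T\text{ closed}}$ are increasing. Hence

$$\ell_\rho\le e^{CR}\sum_{e\in T}\mathrm{Cov}_\mu(F,\omega_e).$$

Each $e\in T$ lies on a self-avoiding path from $a$ to $b$ outside $\Lambda_R$, so it is pivotal for $W$ with probability at least $e^{-CR^2}$. Then (7) with $S=\{e\}$ gives $\mathrm{Cov}_\mu(F,\omega_e)\le e^{CR^2}B$, which proves (11).

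We may now assume $B>0$ and $\ell_{2R}>0$. Put $\rho_0=2R$ and $\rho_j=\rho_{j-1}-\lfloor R/4j^2\rfloor$ for $j\le J=\lfloor c\sqrt R\rfloor$. All these radii exceed $3R/2$. For $y_j=\ln(\ell_{\rho_j}/B)$, inequality (8) reads $2y_{j-1}\le Cj^8+y_j$. With (11),

$$y_0\le C\sum_j j^8\,2^{-j}+CR^2\,2^{-J}\le C .$$

This is (6). ∎

### 4.5 The ratio limit

**Corollary 3.** *Part (i) of the theorem holds. For some $\vartheta>0$,*

$$\operatorname{osc}_\xi\,(\epsilon_\alpha-c_\alpha\epsilon_0)_r(\xi)\le Cr^{-\vartheta}\Delta_0(r). \tag{12}$$

*Proof.* Let $\xi'$ arise from a wiring $\xi$ of $\Gamma_{10R}$ by merging two blocks. Apply (5) to the host with wiring $\xi$ and one new bond $e$ between these blocks, taking $G=\omega_e$. Up to constants, $F_{10R}(\xi')-F_{10R}(\xi)$ is then $\ell_{2R}(F)$ times a factor independent of $F$.

Consequently there is a $\kappa>0$ with the following property. If $F,F'$ are $R$-monotone and $\ell_{2R}(F)\ge\ell_{2R}(F')$, then $F-\kappa F'$ is $10R$-monotone.

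Every bond lies on a self-avoiding path between two boundary sites, so $\Delta_\alpha(2R_0)\ge c$ by (3). Hence, at scale $10R_0$, both $\epsilon_\alpha-s\epsilon_0$ and $s'\epsilon_0-\epsilon_\alpha$ are monotone for some $0<s\le s'<\infty$.

Their sum is $(s'-s)\epsilon_0$, so one of them has at least half of its value of $\ell$. At the next scale we may subtract $\kappa(s'-s)\epsilon_0/2$ from that one. The interval $[s,s']$ thus shrinks geometrically to a point $c_\alpha$, which gives (12). The convergence of $\Delta_\alpha/\Delta_0$ is locally uniform in the couplings, so $c_\alpha$ is continuous. ∎

## 5. Marginality: free fermions

To use (12) we need a nearly sharp bound on $\Delta_0$. It comes from an estimate for the perfect lattice that is uniform in an arbitrary set of inserted spins.

### 5.1 Spin insertions in a strip

Let $A$ be a finite even set of sites in the strip. On the perfect critical plane, put $\langle\cdot\rangle_A=\langle\sigma_A\,\cdot\rangle/\langle\sigma_A\rangle$. Let $z$ and $\bar z$ be the bonds parallel to the ridge at $(0,N)$ and $(0,-N)$, and put

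$$G=\epsilon_z+\epsilon_{\bar z},\qquad \Psi(A)=\langle G\rangle_A .$$

**Lemma 4.** *For large $N$ and every bond $e$ of the strip, uniformly in $A$,*

$$|\Psi(A\triangle e)-\Psi(A)|\le C N^{-2}\ln^2N .$$

*Proof.* Griffiths' inequality gives $\langle\sigma_{A\triangle A'}\rangle\ge\langle\sigma_A\rangle\langle\sigma_{A'}\rangle$. In particular $\langle\epsilon_e\rangle_A\ge c$, so it suffices to bound the covariance $\langle\epsilon_e;G\rangle_A$.

We use the Kadanoff–Ceva fermions $\chi_d$, defined on the corners $d$ of faces, and the following standard facts [13,17].

- They obey Wick's rule in $\langle\cdot\rangle_A$.
- One has $\epsilon_e=\pm\chi_{d_1}\chi_{d_2}$, where $d_1,d_2$ are the corners of one face at the ends of $e$.
- For a real unit vector $(t_1,t_2)$, the values $X(d)=\langle\chi_d(t_1\chi_{d_1}+t_2\chi_{d_2})\rangle_A$ are the projections of a function $\Phi=t_1\Phi_1+t_2\Phi_2$ on the bonds. This function is s-holomorphic except at $d_1,d_2$, and changes sign around the sites of $A$.

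Wick's rule gives

$$\langle\epsilon_e;G\rangle_A=\text{const}\cdot\mathrm{Im}\big[\Phi_1(z)\overline{\Phi_2(z)}+\Phi_1(\bar z)\overline{\Phi_2(\bar z)}\big]. \tag{13}$$

Near $e$ we have $|\Phi|\le C$ uniformly in $A$. To see this, expand the short disorder line in spin products and use Griffiths' inequality. At infinity $\Phi=O(1/|x|)$ for fixed $A$, since $\sigma_A$ is a finite product of fermion pairs.

The form $\mathrm{Im}(\Phi^2dx)$, with $x=x_1+\mathrm ix_2$, is closed on the dual lattice except around the two ends of $e$. The two circulations there are opposite, because $\Phi^2$ decays. After a bounded change across $e$, the form is the gradient of a function $H$ on the faces.

Consider a face not bordering $e$, with corner values $X_1,\dots,X_4$ and $X_5=-X_1$. Up to normalization, the four increments of $H$ to the neighbouring faces are

$$2\sqrt2\,X_kX_{k+1}-X_k^2-X_{k+1}^2 .$$

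Their sum, the Laplacian $\nu$ of $H$, is a quadratic form with eigenvalues $0,0,-4,-4$. Its kernel corresponds to constant $\Phi$. Thus $\nu\le0$ and $|\nu|\le C|\nabla\Phi|^2$. The four increments vanish together only if $\Phi=0$, so also $|\Phi|^2\le C|\nabla H|$ around the face. Sign changes around sites do not affect these statements.

The total mass of $\nu$ is zero, and $\nu\le0$ except on two faces where it is bounded. Hence $\sum|\nu|\le C$. Moreover $\nabla H=\nabla\mathcal G*\nu$, where the lattice Green function satisfies $|\nabla\mathcal G(x)|\le C/(1+|x|)$. It follows that

- the sum of $|\Phi|^2$ over any row segment of length $L$ is at most $C\ln L$;
- its sum over any square of side $D$ is at most $CD$.

Off the strip, $\Phi$ is discrete holomorphic. Interior estimates give $|\Phi|^2\le C/|x_2|$ and $|\nabla\Phi|^2\le C/|x_2|^3$. They also bound the sum of $|\nabla\Phi|^2$ over $D\le|x_2|\le2D$, $|x_1|\le N^2$, by $CD^{-1}\ln N$. Summing over dyadic $D$,

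$$\sum_{|x|\le N^2}(1+|x_2|)\,|\nu(x)|\le C\ln^2N. \tag{14}$$

The gradient at $z$ of the odd part $H(x)-H(\bar x)$ is

$$\sum_y\nu(y)\,[\nabla\mathcal G(z-y)-\nabla\mathcal G(z-\bar y)] .$$

If $y$ is at distance at least $N/4$ from $z$ and $\bar z$, the bracket is at most $C(1+|y_2|)/N^2$, and (14) applies. Points closer to $z$ or $\bar z$ contribute $O(N^{-2})$, because $|\nu|\le CN^{-3}$ there. Points with $|y|>N^2$ also contribute $O(N^{-2})$.

Near $z$ and $\bar z$, the components of $\nabla H$ are those of $\Phi^2$ up to an error $|\Phi||\nabla\Phi|=O(N^{-2})$. We conclude that

$$|uv|\le CN^{-2}\ln^2N,\qquad u=\Phi(z)+\mathrm i\,\overline{\Phi(\bar z)},\quad v=\Phi(z)-\mathrm i\,\overline{\Phi(\bar z)} .$$

Both $u=t_1u_1+t_2u_2$ and $v=t_1v_1+t_2v_2$ are linear forms, and the bound holds on the whole unit circle. It therefore holds for every product $|u_j||v_k|$. The imaginary part in (13) equals $\frac12\mathrm{Im}(u_1\bar v_2+v_1\bar u_2)$, which proves the lemma. ∎

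### 5.2 The energy at the ridge

**Proposition 5.** *For every ridge and $N\ge2$, $\Delta_0(N)\le C(\ln N)^C/N$.*

*Proof.* Fix a compact product of coupling intervals, the one for $\lambda$ having length at least 2. Put

$$S_N=1+\sum_{r\le N}\sup\Delta_0(r),$$

with the supremum over that set. Cut the ridge and the chain down to $|x_1|\le N$, in the infinite plane. Proposition 2 applies by taking limits of finite hosts. We estimate in two ways the change of $\langle G\rangle$ when $\lambda$ changes by $\varepsilon=1/S_N$.

*Upper bound.* Treat each defect coupling, including $\lambda$, as a separate bond. In the high-temperature expansion, the set $\eta$ of occupied defect bonds has probability proportional to

$$\langle\sigma_{\partial\eta}\rangle\prod_{b\in\eta}\tanh K_b .$$

Here $\partial\eta$ is the set of sites of odd degree, which must lie in the substrate, and the average refers to the perfect plane. Thus $\langle G\rangle=\mathbb E\,\Psi(\partial\eta)$. Projecting bonds onto the substrate, Lemma 4 shows that changing $\eta$ on $k$ bonds changes $\Psi$ by at most $CkN^{-2}\ln^2N$.

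The set $\eta$ is the defect part of a uniformly chosen even subgraph of $\omega$ [18]. Couple the configurations $\omega\le\omega'$ for the two values of $\lambda$. Comparing them in a box of radius $L=\varepsilon^{-1/2}$ shows that they differ on a given bond with probability at most $C(\varepsilon L+L^{-c})$.

Choose the same even subgraph on every cluster common to $\omega$ and $\omega'$. Then $\eta$ and $\eta'$ can differ at a bond only if its $\omega'$-cluster reaches distance $D$, or if $\omega\ne\omega'$ within that distance. Taking $D$ to be a small power of $1/\varepsilon$, this has probability at most $C\varepsilon^{c}$. Hence

$$|\langle G\rangle_{\lambda\pm\varepsilon}-\langle G\rangle_\lambda|\le C\varepsilon^{c}N^{-1}\ln^2N. \tag{15}$$

*Lower bound.* We use that on the perfect lattice the energy difference between wired and free boxes of radius $r$ is of exact order $1/r$ [19]. Let $e$ be a chain bond with $|x_1|\le N/2$. Centre the boxes at $e$, with $R\approx N/100$. We claim that $\ell'_{8R}(G)\ge c/N$.

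Wire two separated segments of the upper side of $\Gamma_{8R}$, leave the rest of it free, and join the segments by a new bond $e'$ with $p=1/2$. Then $\ell'_{8R}(G)\ge\mathrm{Cov}(\epsilon_z,\omega_{e'})$. Apply (5) around $z$. The inner factor is at least $c/N$.

The outer factor is at least $c$. Indeed, when the ring around $z$ is free, with probability at least $c$ both segments are connected to it but not to each other [15]. Wiring the ring then connects them. This proves the claim, and (5) gives

$$\langle\epsilon_e;G\rangle\ge c\,\Delta_0(N)/N. \tag{16}$$

Next, $\partial_\lambda\langle\epsilon_e;G\rangle$ is the sum over chain bonds $f$ of the third cumulants $\langle\epsilon_e;\epsilon_f;G\rangle$. Condition on the spins of three rings that separate $e$, $f$ and the support of $G$. The cumulant is at most a constant times the product of the three oscillations, which Proposition 2 controls. Let $r$ be the distance from $f$ to $e$.

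- If $r\le N/100$, use rings of radius $r/3$ around $e$ and $f$, and of radius $5r$ around $e$. With the doubling bound and (5), this gives $C\Delta_0(r)^2\ell'_{8r}(G)\le C\Delta_0(r)\langle\epsilon_e;G\rangle$. Bounded $r$ is covered by using the scale $R_0$.
- If $r>N/100$, the bound is $C\Delta_0(N)\Delta_0(r')/N$, where $r'$ is the distance from $f$ to the nearer end of the ridge. By (16), this is at most $C\Delta_0(r')\langle\epsilon_e;G\rangle$.

Therefore $|\partial_\lambda\ln\langle\epsilon_e;G\rangle|\le CS_N$. So (16), with its initial right-hand side, persists up to a constant over an interval of length $\varepsilon$. All terms of $\partial_\lambda\langle G\rangle=\sum_e\langle\epsilon_e;G\rangle$ are non-negative. The left side of (15) is thus at least $c\,\varepsilon\Delta_0(N)$.

Together, the two bounds give

$$N\sup\Delta_0(N)\le C\,S_N^{1-c}\ln^2N .$$

Summing over scales yields $S_N\le CS_N^{1-c}\ln^3N$. Hence $S_N\le C(\ln N)^C$, and the proposition follows. ∎

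## 6. The local exponent

### 6.1 Response of the magnetization

Let $h$ be a linear combination of bond energies near a point $x$. Suppose the box of radius $2r$ around $x$ avoids the origin and $\Gamma_L$. With plus spins on $\Gamma_L$, and at any $T\le T_c$,

$$|\langle\sigma_0;h\rangle|\le C\,\langle\sigma_0\rangle\operatorname{osc}h_r . \tag{17}$$

Indeed, the left side is the covariance of $h$ with the event $E=\{0\leftrightarrow\Gamma_L\}$. Condition on the bonds outside the box of radius $r$. The covariance of the conditional means is at most $\phi(E)\operatorname{osc}h_r$.

By (3), the conditional covariance is at most $2\operatorname{osc}h_r$. It vanishes unless opening the whole box would produce $E$. That event, together with a seal around the box, implies $E$, so its probability is at most $C\phi(E)$. This proves (17). For bounded $r$, Griffiths' inequality gives $0\le\langle\sigma_0;\epsilon_e\rangle\le C\langle\sigma_0\rangle$.

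We now relate $m$ to $\pi$. On the perfect lattice, the bound $C/r$ on the wired–free energy difference remains valid for $r\le c/t$ [11, Theorems 1.3 and 1.6(iii)]. For $L\le c/t$, summing (17) over all bonds bounds the temperature derivative of $\ln\langle\sigma_0\rangle$ by $CL\ln L$. Taking $L=1/(t\ln(1/t))$, we obtain $m(t)\le C\pi(L)$.

On the perfect lattice, the same argument gives

$$m(t)\le C\pi(L)\,\phi_t(\Gamma_L\leftrightarrow\infty).$$

There $m\asymp t^{1/8}$ and $\pi(L)\asymp L^{-1/8}$, so the last probability is at least $t^{o(1)}$. The ridge can only increase it. Joining a path from $0$ to $\Gamma_{2L}$ with one from $\Gamma_L$ to infinity by a seal, and using (4), we find

$$t^{o(1)}\pi(4L)\le m(t)\le C\pi(L). \tag{18}$$

Thus $m$ has an exponent if and only if $\pi$ has, and the two agree. In particular, (1) is the exponent of $\pi$ for a chain defect.

### 6.2 Flow to a chain defect

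Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $-\ln\pi(L)/\ln L$. Both are non-increasing in the couplings. Contracting the cross-sections of the strip gives a chain defect of finite strength, so $\underline\beta>0$.

The right side of (2) is continuous, so local solutions exist. Along a solution, with couplings $(sK,\lambda(s))$,

$$\frac{d}{ds}\pi(L)=\sum_j\langle\sigma_0;h_j\rangle ,$$

where $h_j$ is the translate by $j$ of $\sum_\alpha K_\alpha(\epsilon_\alpha-c_\alpha\epsilon_0)$. Apply (17) with $r$ of order $\min(|j|,L-|j|)$. By (12) and Proposition 5,

$$\Big|\frac{d}{ds}\ln\pi(L)\Big|\le C+C\sum_{r\ge2} r^{-1-\vartheta}(\ln r)^C\le C, \tag{19}$$

uniformly in $L$ on compact parts of the solution.

Hence $\underline\beta$ and $\overline\beta$ are constant along the solution. The function $\lambda(s)$ increases as $s$ decreases. It stays bounded, because

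$$0<\underline\beta\le\overline\beta\le\beta_B(\lambda(s)).$$

So the solution extends to $(0,1]$ and has a finite positive limit $\lambda^*$. The same reasoning applies to any initial value $\lambda(1)\ge0$.

First consider a defect without adatoms, consisting only of strengthened substrate bonds. All constants are then uniform down to $s=0$, and (19) shows that the exponent exists and equals $\beta_B(\lambda^*)$. Since the $c_\alpha$ are locally bounded, a chain $\lambda$ with further small couplings $K_\alpha$ has exponent at least $\beta_B(\lambda+C\sum_\alpha K_\alpha)$.

For a general ridge with couplings $(sK,\lambda(s))$, identify each adatom with the substrate site below it. This increases the magnetization and gives a defect of the kind just treated, with further couplings $O(s)$. For small $s$, therefore,

$$\beta_B(\lambda(s)+Cs)\le\underline\beta\le\overline\beta\le\beta_B(\lambda(s)). \tag{20}$$

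Letting $s\to0$ gives $\underline\beta=\overline\beta=\beta_B(\lambda^*)$. As $\beta_B$ is strictly decreasing, $\lambda^*$ does not depend on the solution chosen. With (18), this proves part (ii).

For continuity, let $K'\to K$ and fix a small $s$. Along a subsequence, solutions for $K'$ converge on $[s,1]$ to a solution for $K$, by the Arzelà–Ascoli theorem. The constant in (20) is locally uniform, so $\limsup|\beta_l(K')-\beta_l(K)|\le Cs$. Since $s$ is arbitrary, $\beta_l$ is continuous.

### 6.3 One line and terraces

Consider one line, with coupling $K_l$ along it and $K_a$ to the substrate. Contracting the vertical bonds increases the magnetization. Splitting each adatom into two spins, each with one longitudinal bond and coupling $K_a/2$ to the substrate, decreases it. Both operations give chain defects, so

$$\operatorname{artanh}\big[\tanh^2(K_a/2)\tanh K_l\big]\le\lambda^*\le K_l . \tag{21}$$

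Every ridge contains such a line, so $\beta_l\to0$ as its couplings grow. Identifying adatoms with substrate sites, as above, shows that $\beta_l\to1/8$ as they vanish. Continuity now gives the full range $(0,1/8)$, which completes the proof of the theorem. ∎

For one line with $J_l=J_s$, (21) gives $1/32\le\beta_l<1/8$ for every $J_a>0$. The values reported in [5] for this case, from $0.121$ down to $0.034$, lie in this interval.

For a terrace of $n$ lines with longitudinal couplings $J_s$, contraction gives $\lambda^*\le(2n-1)K_c$. Hence

$$\beta_l\ge\frac{2}{\pi^2}\arctan^2\big[(\sqrt2-1)^{2n-1}\big]>0 .$$

The very steep decrease of the magnetization expected in [5] for wide terraces is therefore always governed by a positive exponent.

## 7. Summary

For an Ising layer with a ferromagnetic ridge of any finite cross-section, the local magnetization exponent exists and agrees with the finite-size exponent at $T_c$. It varies continuously with the couplings and fills the interval $(0,1/8)$. This proves the non-universality observed numerically for one and two additional lines, and extends it to all ridges and all coupling strengths.

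Each ridge has the exponent of a unique chain defect. The strength of that chain is determined by equation (2), whose coefficients are limits of ratios of local energies.

We have not obtained a closed formula for this strength, and the power law is established up to a factor $t^{o(1)}$. Weakened substrate bonds, antiferromagnetic couplings, steps and films of several layers are not covered.
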